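# The Exact Prepotential Of A Dual String Pair With (1,4) World-Sheet Supersymmetry

Claude

*Autonomous unpublished manuscript*

Vafa and Witten proposed a heterotic dual for the Type IIA string on ${\rm K3}\times{\bf T}^2$ divided by $(-1)^{F_L}$ and a half shift. The dilaton is in a vector multiplet on both sides, so neither side gives the vector multiplet geometry classically. We determine that geometry exactly. Heterotic $T$-duality, the large volume limit and low energy gauge dynamics allow just one instanton series, which is given by the periods of an explicit threefold. The summed series has a second weak coupling limit, in which we recover the duality group, the enhanced gauge symmetry and the entire one-loop prepotential of the Type IIA orbifold. We also obtain the first fivebrane correction to that orbifold.

## 1. Introduction

The adiabatic argument of Vafa and Witten [1] produces four-dimensional dual pairs from six-dimensional string-string duality. Their basic example has $N=2$ supersymmetry, three vector multiplets and twenty hypermultiplets. It is equivalent to their first orientifold, and it is an ingredient of their $N=1$ orbifold candidate. They matched the massless spectra and the hypermultiplet moduli spaces, both of which are inherited from six dimensions. The vector multiplet moduli space, which probes the pair when the torus is small and the adiabatic argument is silent, was left open. Indeed they found different weak coupling duality groups on the two sides.

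This example is harder than the pairs of [2,3]. There the Type II dilaton is in a hypermultiplet, and a tree level computation gives the exact prepotential. Here both descriptions receive quantum corrections.

Gautier, Hull and Israël [4] embedded the example in a family of non-geometric pairs. Gautier and Israël [5] computed its heterotic one-loop prepotential and argued that the Type IIA one-loop term vanishes. Related pairs with uncorrected prepotentials were tested through gravitational couplings in [6]. As far as we know, the instanton series has not been determined for any pair of the family in [4].

In this paper we solve the example of [1]. Consider the threefold and three-form

$$
y^2=-\xi^3+\Big[e_1+\sqrt x\,(v+v^{-1})\Big]\xi^2-e_2\,\xi+e_3\,\frac{w+2+w^{-1}}4,\qquad
\Omega=\frac{d\xi}{y}\,\frac{dv}{v}\,\frac{dw}{w}. \tag{1.1}
$$

The parameters $(e_1,e_2,e_3,x)$ have weights $(1,2,3,2)$. We will show the following.

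(1) Four standard physical requirements on the heterotic prepotential, listed in section 2.2, have exactly one solution up to a real symplectic change of basis. It is given by the periods of (1.1). The requirements make no reference to a Type II dual.

(2) The heterotic string is weakly coupled at $x=0$. At $e_3=0$, where all instanton numbers contribute, the solution reduces to the tree level and one-loop prepotential of the Type IIA orbifold. The one-loop term, given in (5.3), is not zero, so for this model we differ from [5].

(3) The first Type IIA fivebrane correction is given, to all orders in world-sheet instantons, by (5.8).

Several of our tools are borrowed. One-loop prepotentials were fixed from their singularities in [7,8]. The automorphic properties and poles of instanton terms were studied in [9,10], and the embedding of Seiberg-Witten theory in string vacua in [11]. Threefold periods were obtained by integrating K3 periods in [12,13]. What we add is the family (1.1), the uniqueness argument, and the comparison of the two limits.

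Section two collects the heterotic input. Section three shows that (1.1) satisfies it, and section four shows that nothing else does. In section five we turn to the Type II string.

## 2. The Heterotic Data

### 2.1. The Model

The heterotic vacuum is a ${\bf Z}_2$ orbifold of the Narain compactification on $\Gamma^{20,4}\oplus\Gamma^{2,2}$. The generator is $-1$ on the first lattice, and on the second it is a shift by a half lattice vector $V$ with $V^2=1/2$. We keep the hypermultiplets generic.

As in [1], we represent $\Gamma^{2,2}$ by integer $2\times2$ matrices $m$ with norm $2\det m$, and take $2V$ to be the unit matrix, so that $2V\cdot m={\rm tr}\,m$. Let $\tau,\tau'$ be the moduli of this lattice. The duality group $G$ that we will use is generated by $\tau\leftrightarrow\tau'$ and by pairs of $SL(2,{\bf Z})$ matrices that agree modulo two. The quotient torus has moduli

$$T=\tau/2,\qquad U=-1/(2\tau').$$

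If it is rectangular, with twisted radius $R_1$, then $T=iR_1R_2$ and $U=iR_1/R_2$.

The twisted sector is always massive, since its left-moving energy is at least $1/4$. Extra massless states therefore come only from the roots of $\Gamma^{2,2}$, that is, from matrices with $\det m=1$, at $\tau=m\tau'$. Each such locus carries charged $N=4$ vector multiplets before the projection. There are two cases.

If ${\rm tr}\,m$ is even, the $N=2$ vector multiplets survive, giving pure $SU(2)$ gauge theory at level one. An example is $T=U$.

If ${\rm tr}\,m$ is odd, the two charged hypermultiplets survive instead. An example is $T=U+1/2$.

In $SL(2,{\bf Z}_2)=S_3$, the even roots are those that reduce to the identity or a transposition. The odd roots reduce to three-cycles.

### 2.2. Conditions On The Prepotential

Let $S$ be the heterotic axion-dilaton, and set $Q=e^{2\pi iS}$, $q_T=e^{2\pi iT}$, $q_U=e^{2\pi iU}$. For small $Q$ the prepotential has an expansion

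$$F=STU+h(T,U)+\sum_{k\ge1}Q^kF_k(T,U). \tag{2.1}$$

We arrange the periods in two vectors of $\Gamma^{2,2}\otimes{\bf C}$,

$$X=X^0(1,T,U,\partial_SF),\qquad Y=X^0\big(S,\ \partial_UF,\ \partial_TF,\ (S\partial_S+T\partial_T+U\partial_U-2)F\big).$$

With $\langle X,X\rangle=2(X^0X^3-X^1X^2)$, they sweep out a cone on which $\langle X,dY\rangle-\langle Y,dX\rangle=0$. Classically $Y=SX$. A real symplectic change of basis can add to $h$ any real polynomial of degree at most two in each of $T$ and $U$.

Near a root locus we choose a real frame in which $T=\sigma+a$, $U=\sigma-a$ and the locus is $a=0$. We put $a_D=-\frac12\partial_aF=Sa+\dots$. The six periods other than $a,a_D$ will be called neutral. Our input is as follows.

**(A) $T$-duality.** The functions $h,F_k$ are holomorphic, though multivalued, away from the root loci. Continuation between points related by $M\in G$ acts on the cone by a real symplectic map $X\to MX$, $Y\to M(Y+CX)$. In particular $h$ has modular weight $(-2,-2)$ up to real polynomials [7,8].

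**(B) Large volume.** In a suitable real basis, $h$ and the $F_k$ are power series in $q_T$ for ${\rm Im}\,T\gg{\rm Im}\,U\gg1$.

The reason is that the six-dimensional theory has sixteen supercharges, and its two-derivative action gives exactly $STU$. Corrections come from particle loops, which depend only on $U$, and from BPS strings wrapped on the torus. These are the fundamental string and the fivebrane on ${\bf T}^4$, with weights $q_T$ and $Q$. A negative power of $q_T$ would be an instanton whose action changes sign at finite six-dimensional coupling.

**(C) Odd roots.** The light hypermultiplets are infrared free and give only their one-loop singularity:

$$F=S(\sigma^2-a^2)-\frac{4}{2\pi i}\,a^2\log a+\text{holomorphic in }(a,\sigma,Q).$$

**(D) Even roots.** The low energy physics is that of Seiberg and Witten [14]. To state this precisely, we follow the idea of [15] and define

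$$u=\sigma^2-\partial_SF=a^2+O(Q). \tag{2.2}$$

In a suitable real basis, $(u,\sigma,Q)$ are local coordinates, and the neutral components of $X$ and $Y-SX$ are holomorphic in them. For $Q\neq0$ the pair $(a,a_D)$ is singular only at a monopole point and a dyon point,

$$\hat u^2=4\kappa,\qquad \hat u=u-u_0,\qquad \kappa=Q\hat\kappa .$$

Here $u_0=O(Q)$ and $\hat\kappa\ne0$ are holomorphic in $(\sigma,Q)$. The pair is bounded at these points and grows like $\log Q$ at $Q=0$. It has the same monodromies as the pure gauge theory periods $\pi=(\pi_e,\pi_m)$,

$$\pi_e=\sqrt{\hat u}\Big(1-\frac{\kappa}{4\hat u^2}+\dots\Big),\qquad 2\pi i\,\pi_m=\pi_e\log\frac{\kappa}{\hat u^2}+\sqrt{\hat u}\,\big(\beta_0+O(\kappa/\hat u^2)\big).$$

These solve $(\hat u^2-4\kappa)\pi''+\pi/4=0$, and $\beta_0$ is a constant. Condition (D) permits arbitrary higher dimension corrections to the gauge theory. It fixes only the types of the singularities.

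### 2.3. The Poles Are Fixed By Lower Orders

We will need the following consequence of (D). *If two prepotentials obey (D) in the same basis and agree modulo $Q^k$, with $k\ge1$, then the difference $\delta F_k$ of their $k$-instanton terms is holomorphic in $(a^2,\sigma)$.*

To see this, expand $(a,a_D)$ in the basis $\pi,\pi'$, whose Wronskian is a non-zero constant. The coefficients are single-valued and grow at most logarithmically, so they are holomorphic. Since $\pi'$ diverges at $\hat u^2=4\kappa$, its coefficient vanishes there. Thus

$$(a,a_D)=A\,\pi+B\,(\hat u^2-4\kappa)\,\pi', \tag{2.3}$$

with $A,B$ holomorphic in $(u,\sigma,Q)$. At order $Q^0$ we have $a=\sqrt u$, so

$$A_0+\tfrac12uB_0=1,\qquad 2\pi i\,(a_D-Sa)=\sqrt u\,\Big[\log\frac{\hat\kappa_0}{u^2}+\beta_0-2uB_0\Big]. \tag{2.4}$$

This gives the expected singularity $h\sim\frac4{2\pi i}a^2\log a$. Because $\hat\kappa_0$ is independent of $u$, it also shows that $h$ determines $\hat\kappa_0$, $B_0$ and $A_0$.

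Now suppose the data $A,B,u_0,\hat\kappa$ of the two solutions agree below order $Q^j$. At order $Q^j$ and fixed $u$,

$$\delta a=\sqrt u\,\big(\delta A+\tfrac12u\,\delta B\big)-\delta u_0\Big(\frac{A_0}{2\sqrt u}+\frac34B_0\sqrt u\Big). \tag{2.5}$$

For $j<k$ this vanishes. Since $A_0=1$ at $u=0$, we get $\delta u_0=0$ and $\delta A+\frac12u\,\delta B=0$. Equality of $a_D-Sa$ then gives $\delta\log\hat\kappa=2u\,\delta B$, and both sides must vanish. So the data agree below order $Q^k$.

At $j=k$, (2.5) says that $a\,\delta a$ is holomorphic. By (2.2), $2\pi ik\,\delta F_k=2a\,\delta a$, which proves the claim.

We also record the one-instanton pole that follows from (2.2) and (2.3):

$$F_1=-\frac{\hat\kappa_0}{4\pi i\,a^2}+\text{holomorphic}. \tag{2.6}$$

## 3. A Family Of Threefolds

### 3.1. The K3 Fibers

Put $c=e_1+\sqrt x(v+v^{-1})$ and $W=(w+2+w^{-1})/4$. The threefold is fibered by the surfaces

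$$y^2=-\xi^3+c\,\xi^2-e_2\xi+e_3W. \tag{3.1}$$

A linear change of $\xi$ brings this to the form $y^2=\xi^3+\alpha\xi+\beta+\gamma(w+w^{-1})$, with $\gamma=e_3/4$.

We use the following known facts [16,17]. For $\gamma\neq0$ this is a K3 surface with two $II^*$ fibers, and the cycles orthogonal to those fibers and to the section form $\Gamma^{2,2}$. The period vector $P$ of $d\xi\,dw/(yw)$ is proportional to $(1,\tau,\tau',\tau\tau')$, where, with $J=j/1728$,

$$J(\tau)J(\tau')=-\frac{\alpha^3}{27\gamma^2},\qquad (J(\tau)-1)(J(\tau')-1)=\frac{\beta^2}{4\gamma^2}. \tag{3.2}$$

The factor of proportionality is constant if we scale so that $\alpha=-E_4(\tau)E_4(\tau')/3$.

We first set $x=0$, so that $c=e_1$, and relate the $e_i$ to the heterotic moduli. Let

$$p(\tau)=(\vartheta_3^4,-\vartheta_2^4,-\vartheta_4^4),\qquad r_j=p_j(\tau)\,p_j(\tau'),$$

and take the $e_i$ to be the elementary symmetric functions of the $r_j$. Since $\sum p_j=0$, we can write $p_j=\varrho\cos(\chi+2\pi j/3)$. Then $E_4=3\varrho^2/4$ and $J=1/\cos^23\chi$. With $R=\varrho\varrho'/2$ one finds

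$$e_1=3R\cos(\chi-\chi'),\quad e_2=3R^2\big[\cos^2(\chi-\chi')-\tfrac14\big],\quad e_3=\tfrac12R^3\cos3\chi\cos3\chi' .$$

Hence $\alpha=-3R^2/4$ and $\beta=\pm\frac14R^3\sin3\chi\sin3\chi'$, which verifies (3.2) with the stated scaling.

The ratio $(p_1:p_2:p_3)$ is the coordinate on the modular curve of $\Gamma(2)$, and $SL(2,{\bf Z})$ permutes its entries through $S_3$. The three $r_j$ span the symmetric bilinear forms in $p(\tau),p(\tau')$. Therefore the quotient of the $(\tau,\tau')$ space by $G$ is the weighted projective plane of the $e_i$, with the cusp $e_3=0$ removed.

The root loci are the places where $p(\tau')$ is proportional to a permutation of $p(\tau)$. Writing $\Delta=\prod_{i<j}(r_i-r_j)^2$, we read off four irreducible divisors:

| Divisor | Permutation | Heterotic physics |
|---|---|---|
| $\Delta=0$ | transposition | pure $SU(2)$ |
| $e_1^2=4e_2$ | identity | pure $SU(2)$ |
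| $e_2=0$ | three-cycle | two hypermultiplets |
| $e_3=0$ | | large volume |

As $T,U\to i\infty$ we have $(r_1:r_2:r_3)\approx(1:16q_T:16q_U)$. Since $P$ is homogeneous of degree $-1/2$, it follows that $P=O(c^{-1/2}\log^2c)$ as $c\to\infty$ at fixed $e_2,e_3$.

### 3.2. The Periods

The periods of $\Omega$ that we need are

$$\Pi=\int\frac{\langle\mu,P(c,e_2,e_3)\rangle\,dc}{\sqrt{(c-e_1)^2-4x}}. \tag{3.3}$$

The integral is over a closed chain in the $c$ plane whose coefficients $\mu\in\Gamma^{2,2}\otimes{\bf R}$ are transported with the K3 monodromy and the sign of the square root.

There are five points $c_i$ at which the monodromy is a reflection: two with $c^2=4e_2$, and three with $\Delta(c,e_2,e_3)=0$. There are also the two branch points, with monodromy $-1$, and infinity. Cycles supported on a small loop around one of these points have zero period.

Modulo such cycles the intersection form is skew and non-degenerate. By the Euler characteristic formula, the dimension of the space of cycles is

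$$\sum{\rm rank}\,(\text{monodromy}-1)-2\cdot4=5+d,$$

where $d\le4$ is the contribution of infinity. The dimension is even, so it is at most eight. Circles surrounding both branch points give four independent, mutually non-intersecting cycles, so it is exactly eight. Their periods are the electric periods,

$$X=\oint\frac{dv}{2\pi i\,v}\,P=\sum_{k\ge0}\frac{x^k}{k!^2}\,\partial_{e_1}^{2k}P(e_1,e_2,e_3).$$

A cycle that carries $\mu$ between the branch points intersects the electric cycle $\mu'$ in $\langle\mu,\mu'\rangle$. Its period contains a fixed multiple of $\langle\mu,X\rangle\log x$. So we can choose real dual cycles with

$$2\pi i\,Y=X\log x+\text{power series in }x .$$

It remains to check that the cone is Lagrangian. Let $\omega$ be the vector-valued one-form in (3.3), and let $\partial$ be a derivative with respect to a parameter. The Riemann bilinear relation expresses $\langle X,\partial Y\rangle-\langle Y,\partial X\rangle$ as a sum of residues of $\langle\int\omega,\partial\omega\rangle$. There is no pole at the $c_i$, and the decay of $P$ excludes a residue at infinity. At a branch point the residue is proportional to $\langle P,P\rangle=0$.

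Thus the periods define a prepotential of the form (2.1), with $Q$ proportional to $x$ at leading order.

### 3.3. The Singularities At Weak Coupling

*Generic Points*

Away from the four divisors, the $c_i$ are finite and distinct from $e_1$. Two of them may collide, but this causes no singularity. For $e_2\ne0$ a singular point of (3.1) has $\xi\neq0$, so the derivative of the equation with respect to $c$ is non-zero. The threefold is therefore smooth over a disc containing the colliding points, and the cycles persist.

Loops in the $e_i$ act by real symplectic matrices, and they act on $X$ through $G$. This is (A).

*Gauge Symmetry Enhancement*

At a generic point of $\Delta=0$ or $e_1^2=4e_2$, exactly one $c_i$ approaches $e_1$. Let $\delta$ be its root. In a disc containing $c_i$ and the branch points, the part of $P$ orthogonal to $\delta$ is holomorphic. The remaining component is $\langle\delta,P\rangle=g\sqrt{c-c_i}$, with $g$ holomorphic and non-zero.

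The two cycles in the disc with coefficient $\delta$ have periods

$$\oint\frac{g\,\sqrt{c-c_i}\;dc}{\sqrt{(c-e_1)^2-4x}} .$$

For $g=1$ these are the gauge theory periods with $\hat u=e_1-c_i$ and $\kappa=x$. The factor $g$ changes neither the monodromy nor the growth.

The $\delta$ component has monodromy $-1$ around the boundary of the disc, so the $\delta$ part of any other cycle can be closed along that boundary and subtracted. The six remaining periods are then holomorphic apart from their explicit $\log x$ terms.

At $x=0$, $u=a^2$ is a non-zero multiple of $e_1-c_i$, so $(u,\sigma,Q)$ are local coordinates. Weierstrass preparation puts the locus $(e_1-c_i)^2=4x$ in the form $(u-u_0)^2=4\kappa$. This is (D).

*Massless Hypermultiplets*

As $e_2\to0$, the points $c=\pm2\sqrt{e_2}$ collide at a distance from $e_1$. Near $w=-1$ we write $W=\zeta^2$, and the surface becomes

$$y^2-e_3\zeta^2=-\xi(\xi^2-c\xi+e_2).$$

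This is a deformed $A_2$ singularity. Its vanishing periods are, to leading order, a constant $K$ times the differences of the roots in $\xi$. So there are roots $\delta,\delta_+$, with $\langle\delta,\delta_+\rangle=-\frac12\langle\delta,\delta\rangle$, such that

$$\langle\delta,P\rangle\approx Ke_2/c\quad(|e_2|\ll|c|^2),\qquad \langle\delta_+,P\rangle\approx K\sqrt{c^2-4e_2}\quad(c,e_2\ \text{small}).$$

The root $\delta_+$ vanishes at both colliding points. The only non-holomorphic contributions come from chains with coefficient $\delta_+$ that end at these points. They give $\log e_2$ times the period of the segment joining the points. That period has no $\log x$, so it is electric. It vanishes at $e_2=0$, so it is proportional to $\langle\delta,X\rangle$. Since the monodromy is symplectic,

$$2\pi i\,Y=X\log x+\nu\,\frac{\delta\,\langle\delta,X\rangle}{\langle\delta,\delta\rangle}\log e_2+\text{holomorphic}$$

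for some constant $\nu$. To find it, we extract the logarithms from the two ends of one integral:

$$\int_{2\sqrt{e_2}}^{e_1-2\sqrt x}\frac{\langle\delta_+,P\rangle\,dc}{\sqrt{(c-e_1)^2-4x}}=-\frac12\langle\delta_+,X\rangle\log x+\frac{Ke_2}{e_1}\log e_2+\dots .$$

The coefficient of $\log e_2$ is $\langle\delta,X\rangle$ to leading order, so $\nu=4$. As $a$ is a non-zero multiple of $e_2$, we get $2\pi i\,a_D=a\log(Qa^4)+\text{holomorphic}$. This is (C).

At all three divisors, $X^0$ and $Q/x$ are holomorphic and non-zero in the adapted frame.

### 3.4. The Large Volume Expansion

Write $\partial_i=\partial/\partial e_i$, $D_i=e_i\partial_i$ and $D_x=x\partial_x$. The periods have degree $-1/2$ and obey

$$\partial_xD_x\Pi=\partial_1^2\Pi,\qquad (D_2+2D_3+1)\partial_2\Pi=\partial_1^2\Pi,\qquad \partial_1\partial_3D_3\Pi=(D_3+\tfrac12)\partial_2^2\Pi. \tag{3.4}$$

The first equation is satisfied by the kernel in (3.3). When the second is applied to $1/y$, the two sides differ by $-\frac12\partial_\xi(\xi^2/y^3)$. For the third, put $b=\partial_2^2(1/y)$, so that $\partial_1\partial_3(1/y)=Wb$. The two sides then differ by

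$$-\sqrt{W(1-W)}\;\partial_W\big(\sqrt{W(1-W)}\,b\big),$$

which is exact against $dw/w\propto dW/\sqrt{W(1-W)}$.

Introduce the coordinates

$$z_1=\frac{x}{16e_1^2},\qquad z_2=\frac{e_2}{16e_1^2},\qquad z_3=\frac{e_1e_3}{e_2^2}.$$

By section 3.1, $z_2\approx q_U$ and $z_3\approx q_T/q_U$ near the origin. The monodromies around $z_i=0$ are unipotent on $X$, and hence on all the periods.

On a monomial $e_1^{-1/2}z_1^kz_2^nz_3^l$, the leading parts of (3.4) are $k^2$, $n(n-2l)$ and $l^2(2k+2n-l+\frac12)$. Their only common integer zero is the origin, where the multiplicity is eight. So the eight periods span the Frobenius solutions. These are the components of

$$
\begin{aligned}
\Pi(\rho)=e_1^{-1/2}\sum_{k,n,l\ge0}&\frac{(-1)^l\,16^{k+n}\,(\frac12+2\rho_S+2\rho_U+\rho_T)_{2k+2n-l}\;(\frac12+\rho_T)_l}{(1+\rho_S)_k^2\,(1+\rho_U+\rho_T)_n\,(1+\rho_U-\rho_T)_{n-2l}\,(1+\rho_T)_l^2}\\
&\times z_1^{k+\rho_S}\,z_2^{n+\rho_U+\rho_T}\,z_3^{l+\rho_T},
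\end{aligned}\tag{3.5}
$$

where $(s)_n=\Gamma(s+n)/\Gamma(s)$ and $\rho_S^2=\rho_T^2=\rho_U^2=0$.

The solutions at most linear in logarithms form a real subspace, since they are characterized by the monodromy. We may therefore choose the real basis so that

$$\Pi(\rho)=X^0\big[1+2\pi i(\rho_SS+\rho_TT+\rho_UU)+\dots\big], \tag{3.6}$$

up to an additive constant in $S$. The real part of that constant is a convention, and its imaginary part will be seen to vanish in section 5.2.

The solutions quadratic in logarithms begin with $ST$, $SU$ and $TU$. Hence $F$ is the sum of $STU$, a quadratic polynomial, and a power series in $Q$, $q_U$ and $q_T/q_U$. Reality of the monodromy makes the non-constant terms of the polynomial real, so they can be removed. This is (B).

## 4. Uniqueness

Let $F$ be the prepotential just constructed. Let $F+\delta F$ be any other solution of (A)–(D), written in a basis in which (B) holds.

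### 4.1. The One-Loop Term

By (C) and (2.4), the singularities cancel in $\delta h$, which is therefore holomorphic for all $T,U$. By (A), $\partial_U^3\delta h$ is a modular form of weight $(-2,4)$ for $\Gamma(2)\times\Gamma(2)$ acting on $(2T,2U)$.

By (B), it has no negative powers of $q_T$. This holds at first for an open set of $U$, and then for all $U$ by analyticity. The group $G$ relates the other cusps to this one. A holomorphic form of negative weight vanishes, so $\partial_U^3\delta h=0$. The exchange $T\leftrightarrow U$ gives $\partial_T^3\delta h=0$.

Thus $\delta h$ is a polynomial of degree at most two in each variable. The imaginary parts of its coefficients form an invariant vector in the $({\bf3},{\bf3})$ representation, and so vanish. By (B), $\delta h$ does not depend on $T$. We remove it by a real change of basis, which preserves (B).

We are still free to shift $S$ by a real constant in the second solution. At an $SU(2)$ locus, the perturbative monodromy singles out the plane of $(a,a_D)$. So the bases in which the two solutions obey (D) need differ only by a theta angle, $a_D\to a_D+\theta a$. We use the shift of $S$ to set $\theta=0$ at one generic point of $\Delta=0$.

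### 4.2. The Instantons

Suppose the two solutions agree modulo $Q^k$. To leading order, the displacement between their cones obeys

$$\langle X,\delta Y\rangle-\langle Y,\delta X\rangle=-2\,(X^0)^2Q^k\,\delta F_k .$$

The left side is independent of the symplectic frame. Using the threefold to parametrize the cone, we write at leading order

$$(X^0)^2Q^k\,\delta F_k=x^k\,\phi(e_1,e_2,e_3),\qquad \deg\phi=-1-2k. \tag{4.1}$$

The function $\phi$ is holomorphic away from the four divisors.

It is also single-valued. Around any loop, the monodromies of the two solutions act in the same way on their common perturbative cone. They can therefore differ only by a transformation $Y\to Y+\lambda X$, which commutes with all of these monodromies. Conditions (B), (C) and (D) prescribe the monodromy at fixed $Q$ around each divisor, so $\lambda=0$ for those loops. Their conjugates generate the fundamental group of the complement of the divisors in ${\bf C}^3$.

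To extend $\phi$ across an irreducible divisor, it is enough to extend it near one generic point. It extends across $e_3=0$ by (B), across $e_2=0$ by (C), and across $\Delta=0$ by section 2.3. There remains $e_1^2=4e_2$, where we have not yet matched the theta angles.

Take $k=1$ first. By (2.6), $\phi$ has at most a simple pole on that divisor. Then $(e_1^2-4e_2)\phi$ is holomorphic on ${\bf C}^3$ and has degree $-1$, so it is zero. The one-instanton terms therefore agree, and by (2.6) so do the values of $\hat\kappa_0$ on this divisor. By (2.4) the relative theta angle is an integer, and it can be absorbed in the branch of $\log\kappa$.

For $k\ge2$, section 2.3 now applies at both $SU(2)$ divisors. So $\phi$ is holomorphic on ${\bf C}^3$ and has negative degree, and it vanishes. By induction, $\delta F=0$.

This establishes statement (1). The exact heterotic prepotential is the one defined by (3.5) and (3.6).

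## 5. The Type II String

String-string duality exchanges the roles of $S$ and $T$. It predicts that as $T\to i\infty$ at fixed $S$ and $U$,

$$F=STU+h_{II}(S,U)+O(q_T), \tag{5.1}$$

where $h_{II}$ is the Type IIA one-loop prepotential. We first find $h_{II}$ from the Type IIA world-sheet, and then compare it with the heterotic solution.

### 5.1. The One-Loop Prepotential

The Type IIA shift is a null vector, so the duality group contains $\Gamma_0(2)_S\times\Gamma_0(2)_U$ [1]. Under this group $h_{II}$ has weight $(-2,-2)$ up to real polynomials. The cusps are decompactification limits, so $\partial_S^3h_{II}$ and $\partial_U^3h_{II}$ have no poles there [5].

A charged massless state must have $p_R=0$ on the torus. Its left-moving momentum then has conformal weight in $\frac12{\bf Z}$. The Neveu-Schwarz ground state energy is $-\frac12$, so that weight must be $\frac12$, and the left-moving K3 operator must be the identity.

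Such states occur in the twisted sector, with momentum $\frac12$ and winding $1$ on the twisted circle. They are the gauge bosons of the known $SU(2)$ enhancement of the nine-dimensional $(-1)^{F_L}$ orbifold [18,19]. They are massless at $2SU+1=0$ and its images.

The currents are bilinears in three free fermions, so the level is two and the instanton factor is $q_T^2$. There are no charged hypermultiplets, because the K3 theory has no operator of weight $(0,\frac12)$. The one-loop running is thus $2\pi i\,a_D=\frac12a\log(q_T^2/a^4)$, with $2a^2=(SU+\frac12)^2$. Equivalently,

$$h_{II}\sim\frac1{2\pi i}\big(SU+\tfrac12\big)^2\log\big(SU+\tfrac12\big). \tag{5.2}$$

As in section 4.1, these properties fix $h_{II}$ up to a real polynomial. To write the answer, define

$$E=\tfrac12(\vartheta_3^4+\vartheta_4^4)=1+24q+\dots,\qquad t=\frac{\vartheta_2^8}{4E^2}=64q-2560q^2+\dots .$$

These classical functions for $\Gamma_0(2)$ satisfy [20]

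$$E={}_2F_1(\tfrac14,\tfrac34;1;t)^2,\qquad (1-t)E^2=\vartheta_3^4\vartheta_4^4,\qquad q\frac{dt}{dq}=t(1-t)E .$$

Under $\tau\to-1/(2\tau)$, $t$ goes to $1-t$ and $E$ goes to $-2\tau^2E$. With $t_S=t(S)$ and $t_U=t(U)$,

$$\partial_S^3h_{II}=\frac{t_S(1-t_S)\,E(S)^2}{E(U)\,(1-t_S-t_U)}, \tag{5.3}$$

and similarly with $S\leftrightarrow U$. Indeed, the right side has weight $-2$ in $U$, is regular at the cusps, and has poles only on the orbit of $2SU+1=0$. Its polar part there is $2U^3/[2\pi i(SU+\frac12)]$, as (5.2) requires.

There is an independent check. Expand

$$(2\pi i)^3(F-STU)=\sum_{k,l\geq 0}f_{k,l}(U)\,Q^kq_T^l .$$

Then (5.3) gives

$$f_{1,0}=\frac{64E}{\vartheta_3^4\vartheta_4^4}=\frac{\vartheta_2^2}{\eta^6}\,Z_{\rm K3}(U,\tfrac12), \tag{5.4}$$

where $Z_{\rm K3}(\tau,z)=8\sum_{i=2}^4\vartheta_i(\tau,z)^2/\vartheta_i(\tau,0)^2$ is the K3 elliptic genus. This is the index of a singly wound Type IIA string on ${\bf R}^4\times{\rm K3}$ with $(-1)^{F_L}$ inserted.

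### 5.2. Summing The Heterotic Instantons

We now take the limit (5.1) in the heterotic solution. Only the $l=0$ terms of (3.5) survive. Apart from the factor $e_1^{-1/2}(z_2z_3)^{\rho_T}$, they are the Frobenius solutions of the equations for Appell's function

$$F_4\big(\tfrac14+\tfrac12\rho_T,\ \tfrac34+\tfrac12\rho_T;\,1,1;\ 64z_1,\,64z_2\big). \tag{5.5}$$

At $\rho_T=0$ we can use Bailey's identity [21],

$$F_4\big(\tfrac14,\tfrac34;1,1;\,s(1-t),\,t(1-s)\big)={}_2F_1(\tfrac14,\tfrac34;1;s)\;{}_2F_1(\tfrac14,\tfrac34;1;t).$$

By analytic continuation, all four solutions are products of solutions of the Gauss equation. Comparing with (3.6) gives

$$64z_1=t_S(1-t_U),\qquad 64z_2=t_U(1-t_S),\qquad (X^0)^2=\frac{E(S)E(U)}{e_1}. \tag{5.6}$$

So the monodromies in this limit act on $(S,U)$ by $\Gamma_0(2)\times\Gamma_0(2)$. They are real, being monodromies of (3.3). That would be impossible if $S$ had an imaginary offset in (3.6), so the offset vanishes. It follows that the limit of $F-STU$ has weight $(-2,-2)$ up to real polynomials.

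Its third derivatives are regular at $S=i\infty$ and $U=i\infty$, by the power series. The other cusps are related to these by $(t_S,t_U)\to(1-t_U,1-t_S)$, which leaves $z_1$ and $z_2$ fixed.

To find the singularities, we Laplace transform in $e_1$. The $l=0$ solutions take the form

$$\Big(\frac{e_3}{e_2}\Big)^{\rho_T}\int d\lambda\;\lambda^{\rho_T-1/2}\,e^{-\lambda e_1}\,{\cal B}(2\lambda\sqrt{e_2})\,{\cal B}'(2\lambda\sqrt x),$$

where ${\cal B},{\cal B}'$ are modified Bessel functions of order zero. For $e_2x\ne0$, they are singular only at $e_1\pm2\sqrt{e_2}\pm2\sqrt x=0$. By (5.6), this locus is $(1-t_S-t_U)^2=0$, the orbit of $2SU+1=0$.

Let $u$ be a local equation for the locus. The large $\lambda$ behavior of the integrand shows that three solutions are holomorphic and that the fourth goes as $q_T^{\rho_T}u^{1/2-\rho_T}$. Expanding in $\rho_T$ gives

$$a\propto\sqrt u,\qquad 2\pi i\,a_D=a\log(q_T/a^2)+\dots .$$

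This is (5.2), including its coefficient.

The limit thus has every property that characterized $h_{II}$, and so equals it. This establishes statement (2). Neither the null shift, nor the level two $SU(2)$, nor the K3 elliptic genus appeared in (A)–(D). All three have come out of the heterotic instanton sum.

### 5.3. The Fivebrane Instanton

The four components of (3.5) at $\rho_T=0$ are proportional to $X^0(1,S,U,\partial_TF)$. Their quadratic invariant is

$$(X^0)^2(\partial_TF-SU)=e_3\,\psi(e_1,e_2,x)+O(e_3^2),$$

where $\psi$ is single-valued and has degree $-4$. By (3.5), it is regular at $x=0$ and has at most a double pole at $e_2=0$.

It is also regular at $u=0$. The last equation in (3.4) shows that the solution $u^{1/2}$ acquires a correction of order $e_3u^{-1/2}$, and only the product of the two enters the invariant.

So $e_2^2\psi$ is holomorphic of degree zero, and is a constant. The $(k,n,l)=(0,0,1)$ term of (3.5), at $\rho_T=0$, has coefficient $-\rho_U(1+4\rho_S)$. This fixes $(2\pi i)^2e_2^2\psi=-4$.

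Finally, (3.6) gives $q_T=z_2z_3e^{\Lambda}$ at leading order, where

$$\Lambda=\frac{\partial}{\partial\rho}\log F_4\big(\tfrac14+\tfrac\rho2,\tfrac34+\tfrac\rho2;1,1;\,t_S(1-t_U),\,t_U(1-t_S)\big)\Big|_{\rho=0}. \tag{5.7}$$

Using (5.6), we arrive at statement (3):

$$\sum_{k\ge0}f_{k,1}(U)\,Q^k=-\frac{256\,e^{-\Lambda}}{t_U(1-t_S)\,E(S)E(U)}. \tag{5.8}$$

This can be checked in two limits. When one argument of $F_4$ vanishes and the other is $t$, Euler's transformation of the Gauss function gives $e^{-\Lambda}=\sqrt{1-t}$.

At $Q=0$ we get

$$f_{0,1}=-4\,\frac{\eta(U)^{16}}{\eta(2U)^{20}}=-\frac4{q_U}\prod_{n\ge1}\frac1{(1-q_U^n)^4(1+q_U^n)^{20}} .$$

This is the twisted index of a singly wound heterotic string, with twenty of its twenty-four left-moving bosons reversed.

As $q_U\to0$, (5.8) tends to $-q_U^{-1}\vartheta_2(S)^2/\eta(S)^6$. The limit with $q_T/q_U$ fixed describes maximally supersymmetric $SU(2)$ gauge theory in five dimensions, compactified with an antiperiodic adjoint hypermultiplet. In that theory the term linear in the $W$ boson fugacity is proportional to $\vartheta_1(S,m)^2/\eta(S)^6$ [22], here with $m=\frac12$. The two expressions agree at every instanton number.

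In general, (5.8) gives terms that are invisible in both perturbation theories. For example, $\Lambda=32Q+32q_U+768\,Qq_U+O(Q^2,q_U^2)$, so

$$f_{1,1}=-32\,q_U^{-1}+3584+O(q_U).$$

### 5.4. The Two Duality Groups

We can now account for the difference between the duality groups found in [1]. The exact periods live on the weighted projective space with coordinates $(e_1,e_2,e_3,x)$. The heterotic string is weakly coupled along $x=0$, where the monodromy acts through $G$. The Type IIA string is weakly coupled along $e_3=0$, where it contains $\Gamma_0(2)\times\Gamma_0(2)$. Both come from the monodromy group of the single system (3.4), on two different boundary divisors.

*Scope Of The Result*

Conditions (A)–(D) are physical input. They rest on $T$-duality, supersymmetry and low energy field theory, and on the usual assumption that singularities at weak coupling come only from the light states of the perturbative spectrum. Given them, the prepotential and its Type II limit are derived. Since the hypermultiplet moduli spaces are uncorrected and were matched in [1], the two-derivative theory at a generic point of this pair is now determined.

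We have used (1.1) only as a source of periods, and do not claim that a compactification on it gives this vacuum. We have worked with real symplectic bases, and have not identified the integral charge lattice. The twists of higher order in [4] and the $N=1$ candidates of [1] remain open.
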